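\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Chen primes and prime tuples]{On van der Corput property of shifted Chen primes and prime tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are normed non-negative cosine polynomials with free coefficient $O(N^{-c})$ whose frequencies are integers $n\le N$ such that $n+1$ is prime and $n-1$ has at most two prime factors. The same holds for the integers $n$ such that at least $\ell$ of $n+1,2n+1,\dots,kn+1$ are prime, if $k$ is large in terms of $\ell$. Thus Green's power saving for shifted primes persists in the settings of the theorems of Chen and of Maynard and Tao, where no asymptotic formula is known. Power savings for the intersective and Heilbronn properties follow. The proof uses the recent zero-free half-plane for Dirichlet $L$-functions.
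\end{abstract}

\maketitle

\section{Introduction}

For a set $\cS$ of positive integers, put $\cS_N=\cS\cap[1,N]$. Let $\gamma(N)$ be the infimum of $a_0$ over the real cosine polynomials
\[
T(\theta)=a_0+\sum_{n\in\cS_N}a_n\cos(2\pi n\theta),\qquad T\ge0,\quad T(0)=1.
\]
The set $\cS$ is a \emph{van der Corput set} if $\gamma(N)\to0$. Equivalently, the differences in $\cS$ suffice for van der Corput's test of uniform distribution (\cite{KMF}, \cite{Ruzsa}, \cite{Mont}). Such a set is \emph{intersective}: it meets $A-A$ whenever $A$ has positive upper density.

Ruzsa and Montgomery asked how fast $\gamma$ decays for sets of arithmetic interest. For the shifted primes $p-1$, which are intersective by a theorem of S\'ark\"ozy \cite{Sar}, Slijep\v{c}evi\'c \cite{Sli} obtained $\gamma(N)\le(\log N)^{-1+o(1)}$. Green \cite{Green} proved that $\gamma(N)\ll N^{-c}$, and Thorner and Zaman \cite{TZ} made $c$ explicit. Fan and Lott showed that a power saving holds for sums of two squares \cite{FL1} and fails for squares \cite{FL2}. These works rest on asymptotic formulas for exponential sums over the set in question.

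We consider sets defined by several primality conditions, for which even the counting function has no known asymptotic formula. The model is the set of $n$ with $n-1$ and $n+1$ both prime, which appears in the heuristic that guides \cite[Section 3]{Green}. We prove a power saving for the two principal approximations to such sets that sieve theory provides.

\begin{theorem}\label{t:chen}
Let $\cS$ be the set of $n\ge2$ such that $n+1$ is prime and $n-1$ has at most two prime factors, counted with multiplicity. Then $\gamma(N)\ll N^{-c}$ for an absolute $c>0$. The same holds with $n+1$ and $n-1$ interchanged.
\end{theorem}

\begin{theorem}\label{t:tuples}
For every $\ell\ge2$ there are $k\le e^{O(\ell)}$ and $c>0$ with the following property. Let $\cJ$ be any set of $k$ positive integers, and let $\cS$ be the set of $n$ such that $jn+1$ is prime for at least $\ell$ values $j\in\cJ$. Then $\gamma(N)\ll_{\cJ}N^{-c}$.
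\end{theorem}

Every set has $\gamma(N)\ge1/(N+1)$, as one sees by averaging $T$ over the points $a/(N+1)$. So both theorems are sharp apart from the value of $c$.

The closest earlier results known to us are the following. Bienvenu, Griesmer, Le and L\^e \cite{BGLL} proved that shifted Chen primes are intersective. Pan \cite{Pan} combined the Maynard--Tao sieve with qualitative recurrence. Matom\"aki \cite{Mat} studied Diophantine approximation with Chen primes, and Grimmelt and Ter\"av\"ainen \cite{GT} obtained a power saving for the exceptional set in Goldbach's problem with Chen primes.

One of our inputs is a recent preprint of OpenAI \cite{QRH}, which proves that
\begin{equation}\label{e:qrh}
L(s,\chi)\ne0\quad\text{for all Dirichlet characters $\chi$ and }\operatorname{Re}s>7/8 .
\end{equation}
We use \eqref{e:qrh} only in Lemma \ref{l:bv}. Any fixed number below $1$ would serve in place of $7/8$, with other constants.

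\textbf{Structure of the proof and its limitations.} A sieve gives a signed minorant $\Psi$ of $\cS$, rather than a function supported on $\cS$. We show by duality that a minorant is enough, at the cost of halving the exponent, provided its cosine transform is almost non-negative. Sections 2 and 3 evaluate this transform with a power saving.

The main difficulty lies in the small primes. They have to be sifted out up to $z=N^{\kappa}$. The fundamental lemma of the sieve does so with an error which is only a small constant, whereas we can tolerate $N^{-c}$. In Section 4 we prove a weighted fundamental lemma in which the error is small \emph{relative to each individual Fourier coefficient}, and all these coefficients are non-negative (Theorem \ref{t:fund}). An error of this kind can rotate a coefficient slightly, but cannot make it negative. In Sections 5 and 6 we then run the sieves of Chen and of Maynard and Tao on the primes above $z$.

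The exponents so obtained are very small, and we do not improve the known exponents for the full set of shifted primes. The polynomials $T$ are not explicit. The method does not reach twin primes, or any prescribed pair of forms.

\textbf{Applications.} In Section 7 we deduce that every $A\subset[1,N]$ with $|A|\ge CN^{1-c}$ has two elements differing by $p-1$, where $p$ is prime and $p-2$ has at most two prime factors. We also obtain simultaneous Diophantine approximation by such $p-1$. Finally, for a positive proportion of tuples $j_1<\dots<j_\ell$, the integers $n$ for which \emph{all} of $j_1n+1,\dots,j_\ell n+1$ are prime form a van der Corput set.

\section{The major arcs}

Throughout, $N$ is large, and $o(1)$ refers to $N\to\infty$ with the constant parameters fixed. We write $e(x)=\exp(2\pi ix)$ and $e_\xi(n)=e(n\xi)$. The distance from $x$ to the nearest integer is $\|x\|$, and $\E f$ is the mean of a periodic function $f$. Let $\vartheta(m)=\log m$ for prime $m$, and $\vartheta(m)=0$ otherwise. Put
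\[
\fM(Q)=\{a/q+\beta:\ 1\le q\le Q,\ (a,q)=1,\ |\beta|\le Q/N\}.
\]

Fix $0<\eta\le1/100$. Let $G=\alpha*\vartheta$ (Dirichlet convolution), where one of the following holds:

(i) $\alpha$ is the indicator of $1$, so that $G=\vartheta$;

(ii) $0\le\alpha\le4$, and $\alpha$ is supported on integers in $[N^{1/3},N^{2/3}]$ with no prime factor below $N^{1/8}$.

Set $\sigma=\sum_l\alpha(l)/l$. We call $d$ \emph{factorable} if for every $K\in[N^{1/3},N^{1/2}]$ we can write
\begin{equation}\label{e:fact}
d=rs,\qquad r\le KN^{-\eta},\quad s\le N^{1/2}/K .
\end{equation}
In particular $d\le N^{1/2-\eta}$. Let $|\lambda_d|\le1$ be supported on odd, square-free, factorable $d$, let $b=\pm2$, and define
\[
v(m)=\sum_{d\mid m}\lambda_d,\qquad H(m)=G(m)v(m-b),\qquad H(0)=0 .
\]
The choice $v=1$ is allowed. For $m\ll N$ we have $|H(m)|\le N^{o(1)}$, except that $H(2)\ll N^{1/2}$.

Let $L(n)=jn\pm1$ be a fixed form with $j\ge1$. Implied constants may depend on $j$, but exponents will not. For a periodic function $f$, put
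\[
\langle f\rangle_L=\frac1{\varphi(Q)}\sum_{\substack{n\bmod Q\\(L(n),Q)=1}}f(n),
\]
where $Q$ is any period of $f$ divisible by $j$. The value does not depend on $Q$.

We first record the Bombieri--Vinogradov theorem with a power saving.

\begin{lemma}\label{l:bv}
For fixed $C$,
\[
\sum_{k\le N^{(1-\eta)/2}}\ \max_{x\le CN}\ \max_{(a,k)=1}\Big|\sum_{\substack{m\le x\\ m\equiv a\ (k)}}G(m)-\frac{\sigma x}{\varphi(k)}\Big|\le N^{1-\eta/2+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a character modulo $k\le N$. Let $\delta_\chi$ be $1$ if $\chi$ is principal and $0$ otherwise. By \eqref{e:qrh} and the explicit formula,
\[
\sum_{m\le x}\vartheta(m)\chi(m)=\delta_\chi x+O(x^{7/8}N^{o(1)})\qquad(0<x\le CN).
\]
Apply this at $x/l$ and sum against $\alpha(l)\chi(l)$. As $\sum_{(l,k)>1}\alpha(l)/l\le N^{-1/8+o(1)}$, we obtain
\[
E(\chi):=\max_{x\le CN}\Big|\sum_{m\le x}G(m)\chi(m)-\delta_\chi\sigma x\Big|\le N^{23/24+o(1)}.
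\]
We must bound $\sum_k\varphi(k)^{-1}\sum_{\chi\bmod k}E(\chi)$. Write $k=fr$, where $r$ is the conductor of $\chi$, and use $\varphi(k)\ge\varphi(f)\varphi(r)$. Conductors $r\le N^{1/50}$ contribute $N^{23/24+1/50+o(1)}$, which is acceptable.

For fixed $f$ and $R\le N^{1/2}$, the sum over primitive characters satisfies
\[
\sum_{R<r\le2R}\frac1{\varphi(r)}\sideset{}{^*}\sum_{\chi\bmod r}\max_{x\le CN}\Big|\sum_{\substack{m\le x\\(m,f)=1}}G(m)\chi(m)\Big|\le N^{o(1)}\Big(\frac NR+N^{5/6}+N^{1/2}R\Big).
\]
In case (i) this is Vaughan's mean value theorem, since prime powers and primes dividing $f$ cost $N^{1/2+o(1)}$ for each character. In case (ii) it is the maximal bilinear large sieve inequality, applied to dyadic pieces of $\alpha$. Both are in \cite[Chapter 28]{Dav}. We sum over dyadic $R$ between $N^{1/50}$ and $N^{(1-\eta)/2}$, and then over $f$.
\end{proof}

Put $c_1=\eta/20$ and $v_L(n)=v(L(n)-b)$.

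\begin{proposition}\label{p:major}
If $\theta=a/q+\beta\in\fM(N^{c_1})$ and $x\le N$, then
\[
\sum_{n\le x}H(L(n))e(n\theta)=\sigma\langle v_Le_{a/q}\rangle_L\sum_{n\le x}e(n\beta)+O(N^{1-2c_1}).
\]
\end{proposition}

\begin{proof}
First let $\beta=0$. For each $d$, split the $n$ with $L(n)\equiv b\pmod d$ into $O(q)$ classes modulo $Q=jqd$. A prime dividing both $L(n)$ and $Q$ must divide $q$. If there is such a prime, then $G(L(n))=0$ unless $L(n)\le qN^{2/3}$, so these terms are negligible.

On each remaining class, $L(n)$ runs through a reduced class modulo $jQ=j^2qd$, and $\varphi(jQ)=j\varphi(Q)$. Distinct $d$ give distinct moduli, all at most $N^{(1-\eta)/2}$. Lemma \ref{l:bv} therefore gives the formula with error $qN^{1-\eta/2+o(1)}$. For general $\beta$, partial summation multiplies the error by $O(N^{c_1})$.
\end{proof}

\section{The minor arcs}

Chen's sieve needs moduli almost as large as $N^{1/2}$. We reach them by factoring the modulus, following Mikawa \cite{Mik} and Matom\"aki \cite{Mat}. We begin with a standard consequence of Weyl's inequality.

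\begin{lemma}\label{l:weyl}
There is an absolute $C$ as follows. Let $i\in\{1,2\}$, $X\ge1$, $0<\delta\le1/\log(9X)$ and $0<\varepsilon\le\delta/10$. If $\|n^i\xi\|\le\varepsilon$ for at least $\delta X$ positive integers $n\le X$, then $\|q\xi\|\le\delta^{-C}\varepsilon X^{-i}$ for some $1\le q\le\delta^{-C}$.
\end{lemma}

\begin{proof}
If $X\le\delta^{-C'}$, with $C'$ a large constant, take $q=n^i$ for one of the given $n$. Otherwise the Erd\H{o}s--Tur\'an inequality gives $1\le h\ll1/\delta$ with $|\sum_{n\le X}e(h\xi n^i)|\gg\delta^2X$. By summing a geometric series if $i=1$, or by Weyl's inequality if $i=2$, there is $q\le\delta^{-C''}$ with
\[
\beta:=\|q\xi\|\le\delta^{-C''}X^{-i},
\]
where $C''$ does not depend on $C'$. For each of the given $n$, the number $n^i\beta$ is within $q\varepsilon$ of one of at most $\delta^{-C''}+2$ integers. So two of these $n$, with $n_1-n_2\ge\delta^{C''+4}X$, share the same integer. Then $(n_1-n_2)^i\beta\le(n_1^i-n_2^i)\beta\le2q\varepsilon$.
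\end{proof}

\begin{proposition}\label{p:minor}
There is $c_2=c_2(\eta)>0$ such that for $\theta\notin\fM(N^{c_1/2})$ and $x\le N$,
\[
\sum_{n\le x}H(L(n))e(n\theta)\ll N^{1-c_2}.
\]
\end{proposition}

\begin{proof}
The condition $m\equiv\pm1\pmod j$ can be detected by additive characters. This replaces $\theta$ by one of the numbers $(\theta+a)/j$. It is therefore enough to prove the following for fixed $c>0$, small in terms of $\eta$: if $x\ll N$ and $|\sum_{m\le x}H(m)e(m\theta)|\ge N^{1-c}$, then
\begin{equation}\label{e:inv}
\|q\theta\|\le N^{O(c)-1}\quad\text{for some }1\le q\le N^{O(c)}.
\end{equation}

In case (i), replace $\vartheta$ by the von Mangoldt function and apply Vaughan's identity with both parameters $N^{1/3}$. In case (ii), split $\alpha$ dyadically. Up to a negligible error, we obtain $N^{o(1)}$ sums
\[
\sum_d\lambda_d\sum_{\substack{kl\le x\\ kl\equiv b\ (d)}}A_kB_l\,e(kl\theta),\qquad |A_k|,|B_l|\le N^{o(1)},
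\]
each of one of two types.

(I) \emph{Here $k\le N^{1/3}$, and $B_l=1$ or $B_l=\log l$.} Choose a Dirichlet approximation with $q\le N^{1-3c}$ and $\|q\theta\|\le N^{3c-1}$. Sum over $l$ and put $t=kd$. Vinogradov's lemma \cite[Chapter 25]{Dav} bounds the sum by
\[
N^{o(1)}\sum_{t\le N^{5/6}}\min(N/t,\|t\theta\|^{-1})\le N^{o(1)}(N/q+N^{5/6}+q).
\]
If the sum is at least $N^{1-2c}$ in modulus, then $q\le N^{3c}$, as required.

(II) \emph{Here $k\ll K$ and $l\ll M=N/K$, where $N^{1/3}\le K\le N^{1/2}$.} Fix one factorization \eqref{e:fact} of each $d$. Split into ranges $R/2<r\le R$ and $S/2<s\le S$, where
\[
R\le KN^{-\eta},\qquad RS^2\le MN^{-\eta}.
\]
We may assume that one of the resulting sums $U$ has $|U|\ge N^{1-2c}$. Cauchy's inequality in $r$ and $l$ gives
\[
|U|^2\le N^{o(1)}RM\sum_{r,s_1,s_2,k_1,k_2}\Big|\sum_le((k_1-k_2)l\theta)\Big| .
\]
Here $l$ runs over an interval of length $O(M)$, subject to $k_il\equiv b\pmod{rs_i}$ for $i=1,2$.

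Write $g=(s_1,s_2)$ and $s_i=gt_i$. Since $b$ is coprime to the moduli, the congruences are soluble only if $k_1-k_2=rgh$ for an integer $h$. They then confine $l$ to one class modulo $rgt_1t_2$. So the inner sum is
\[
\ll\min\big(Y_g,\|g^2r^2t_1t_2h\theta\|^{-1}\big),\qquad Y_g=\frac{gM}{RS^2}\ge N^\eta .
\]
The terms with $h=0$ contribute at most $N^{o(1)}RM^2K\le N^{2-\eta+o(1)}$ to the bound for $|U|^2$. In the others put $t=t_1t_2|h|$, so that $t\le X_g$ for some $X_g\asymp S^2K/(g^3R)$. By the divisor bound,
\[
N^{2-4c}\le N^{1+o(1)}R\sum_g\sum_{r\le R}\sum_{t\le X_g}\min\big(Y_g,\|g^2r^2t\theta\|^{-1}\big).
\]
Now $R^2X_gY_g\asymp N/g^2$. Hence for some $g\le N^{5c}$, the sum over $r$ and $t$ is at least $N^{-5c}RX_gY_g$. In particular $X_g\ge1$.

It follows that for at least $N^{-6c}R$ values of $r$ there are at least $N^{-6c}X_g$ values of $t$ with $\|g^2r^2t\theta\|\le N^{6c}/Y_g$. For each such $r$, Lemma \ref{l:weyl} with $i=1$ gives $q_r\le N^{O(c)}$ with
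\[
\|q_rg^2r^2\theta\|\le N^{O(c)}/(X_gY_g).
\]
We keep the most frequent value of $q_r$ and apply the lemma with $i=2$. Both applications are legitimate because $Y_g\ge N^\eta$ and $c$ is small. We obtain $q\le N^{O(c)}$ with $\|q\theta\|\le N^{O(c)}/(R^2X_gY_g)$, which is \eqref{e:inv}.
\end{proof}

From now on,
\[
\tau=\min(c_1/4,c_2/2),\qquad \fM=\fM(N^{3c_1/4}).
\]
Call a function \emph{short} if it is a linear combination of indicators of residue classes to moduli at most $N^\tau$, and the absolute values of the coefficients have sum at most $N^\tau$.

\begin{corollary}\label{c:arcs}
Let $u$ be short and $\Psi(n)=u(n)H(L(n))$. Uniformly for $x\le N$ and all $\theta$,
\begin{equation}\label{e:arcs}
\sum_{n\le x}\Psi(n)e(n\theta)=\fS\sum_{n\le x}e(n\beta)+O(N^{1-\tau}).
\end{equation}
Here $\fS=\sigma\langle uv_Le_{a/q}\rangle_L$ if $\theta=a/q+\beta\in\fM$, and $\fS=0$ if $\theta\notin\fM$. The same holds for $\Psi=u$, with $\fS=\E(ue_{a/q})$ on $\fM$.
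\end{corollary}

\begin{proof}
Write $u=\sum_\xi u_\xi e_\xi$, where each $\xi$ has denominator at most $N^\tau$ and $\sum|u_\xi|\le N^\tau$. If $\theta\in\fM$, then Proposition \ref{p:major} applies to every $\theta+\xi$, with the same $\beta$. Otherwise Proposition \ref{p:minor} applies to every $\theta+\xi$. For $\Psi=u$, use the bound $\|\theta+\xi\|^{-1}$ for a geometric sum in place of both propositions.
\end{proof}

\section{Making the main term positive}

We first dispose of large denominators. Call a function \emph{tame} if it is a linear combination of indicators of residue classes to square-free moduli $d\le N$, in which the absolute values of the coefficients belonging to $d$ have sum $O(B^{\omega(d)})$, for some $1\le B\ll\sqrt{\log N}$. Here $\omega(d)$ is the number of primes dividing $d$. We have
\begin{equation}\label{e:B}
\prod_{p\le N}(1+B/p)=N^{o(1)}.
\end{equation}
Hence a tame function with moduli at most $N^{\tau/2}$ is short.

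\begin{lemma}\label{l:tame}
If $f$ is tame, $(a,q)=1$ and $q\le N$, then $\langle fe_{a/q}\rangle_L$ and $\E(fe_{a/q})$ are at most $N^{o(1)}q^{-1/4}$ in modulus.
\end{lemma}

\begin{proof}
Both vanish unless $q$ is square-free. By the Chinese remainder theorem, one class modulo $d$ contributes $O(1/\varphi([d,q]))$. By \eqref{e:B}, the total is at most $N^{o(1)}(1+B)^{\omega(q)}/q$. Treating separately the primes below $(1+B)^{4/3}\ll(\log N)^{2/3}$, we see that $(1+B)^{\omega(q)}\le N^{o(1)}q^{3/4}$.
\end{proof}

Let $\cJ$ be a set of $k$ positive integers, and let $P$ be the product of the primes $p<z$. Let $\rho(n)$ be $1$ if all the numbers $jn\pm1$ with $j\in\cJ$ are coprime to $P$, and $0$ otherwise. If $L$ is one of these $2k$ forms or the constant $1$, put
\[
\E_Lf=\E\big(1_{(L(n),P)=1}f(n)\big).
\]

The next theorem is the main step of the paper. As in \cite{Green}, we sift symmetrically to make the Fourier coefficients real, and give extra weight to the class $0$ to make them positive. The new point is to retain one-sided sieve inequalities. This is possible because the extra weight grows as $p$ decreases.

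\begin{theorem}\label{t:fund}
Let $s\ge s_0(k)$, $z\ge2$ and $z^{9s}\le N$. There are real functions $u^-\le u\le u^+$ of period $P$, and numbers $w(a/q)\ge0$ with $w(0)\ge1$, such that:

(i) $u\ge0$, and $u(n)=0$ whenever $\rho(n)=0$;

(ii) $u^\pm$ are tame, with moduli dividing $P$ and at most $z^{9s}$;

(iii) for all $q<z$, all $a$ coprime to $q$, and all $L$ as above,
\[
\E_L(u^\pm e_{a/q})=w(a/q)\big(1+O_k(1/s)\big).
\]
\end{theorem}

\begin{proof}
Constants in this proof may depend on $k$. Let $\Omega_p$ be the set of roots modulo $p$ of the forms $jn\pm1$. It is symmetric, has at most $2k$ elements, and does not contain $0$. For $p<z$ and $i\ge0$, put
\[
y_p=\frac{\log z}{\log p},\qquad \cP_i=\{p<z:2^i\le y_p<2^{i+1}\},\qquad K_p=4k\,2^{i/2}\quad(p\in\cP_i).
\]
By Mertens' theorem, $\sum_{p\in\cP_i}1/p\ll1$. An integer $q<z$ has at most $2^{i+1}$ prime factors in $\cP_i$, and $\sum_{p\mid q}1/y_p\le1$.

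\emph{Construction.} Fix a smooth $\psi\ge0$, supported in $[-1,1]$, with $\psi(0)=1$ and
\[
\psi(x)=\int_{\mathbb R}g(t)e(tx)\,dt,\qquad g(t)\ll\exp(-|t|^{2/3}).
\]
For instance, the Gevrey function $\exp(1-(1-x^2)^{-3})$ on $(-1,1)$ will do. Define
\[
h(n)=\sum_{d\mid(n,P)}\psi\Big(\frac{\log d}{s\log z}\Big)\prod_{p\mid d}K_p\ \ge0.
\]
Then
\begin{equation}\label{e:h}
h=\int g(t)h_{t/s}\,dt,\qquad\text{where}\quad h_t(n)=\prod_{p\mid(n,P)}\big(1+K_pe(t/y_p)\big).
\end{equation}

For $\rho$ we use the Brun--Hooley sieve \cite{FH}. Let $X_i(n)$ be the number of $p\in\cP_i$ with $n\in\Omega_p$. Put
\[
b_i=2\lceil s2^{i/2}\rceil,\qquad U_i=\sum_{0\le r\le b_i}(-1)^r\binom{X_i}r,\qquad V_i=\binom{X_i}{b_i+1}.
\]
Bonferroni's inequalities give $0\le U_i-1_{X_i=0}\le V_i$. Therefore $\rho^-\le\rho\le\rho^+$, where
\[
\rho^+=\prod_iU_i,\qquad\rho^-=\prod_iU_i-\sum_iV_i\prod_{i'\ne i}U_{i'} .
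\]
We take $u=h\rho$ and $u^\pm=h\rho^\pm$. Then (i) is clear.

Expand each binomial coefficient as a sum over sets of primes. The moduli in $u^\pm$ are at most $z$ to the power $s+\sum_i2^{-i}(b_i+1)\le9s$. The coefficients belonging to $d$ have total size $O(\prod_{p\mid d}(K_p+2k))$, and $K_p\ll\sqrt{\log z}$. This proves (ii).

\emph{The local factors.} If $q$ is not square-free, then (iii) holds with $w(a/q)=0$. Otherwise write $e(an/q)=\prod_{p<z}e(a_pn/p)$, where $p\nmid a_p$ exactly when $p\mid q$. The function $1_{(L,P)=1}h_te_{a/q}$ is the product over $p<z$ of
\[
f_p(n)=1_{p\nmid L(n)}\big(1+K_pe(t/y_p)1_{p\mid n}\big)e(a_pn/p).
\]
Put $A_p(t)=\E(f_p1_{n\notin\Omega_p})$ and $B_p=\E(f_p1_{n\in\Omega_p})$. Any root of $L$ lies in $\Omega_p$, so
\[
|B_p|\le\frac{2k}p,\qquad A_p(t)=\frac{K_pe(t/y_p)+c_p}p,\qquad c_p=\sum_{n\notin\Omega_p}e(a_pn/p).
\]
The number $c_p$ is real by symmetry. It equals $p-|\Omega_p|$ if $p\nmid q$, and $|c_p|\le2k$ if $p\mid q$. Thus $A_p(0)\ge1$ in the first case, and $A_p(0)\ge K_p/2p$ in the second. We define
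\[
w(a/q)=\prod_{p<z}A_p(0)>0 .
\]
This does not depend on $L$, and $w(0)\ge1$. Moreover
\begin{equation}\label{e:BA}
\sum_{p\in\cP_i}\frac{|B_p|}{A_p(0)}\le\sum_{p\in\cP_i}\frac{2k}p+2^{i+1}2^{-i/2}\ll2^{i/2}.
\end{equation}

\emph{Dependence on $t$.} Write
\[
r_p(t)=\frac{A_p(t)}{A_p(0)}=1+\pi_p\big(e(t/y_p)-1\big),\qquad\pi_p=\frac{K_p}{K_p+c_p}.
\]
If $p\nmid q$, then $0\le\pi_p\le\min(1,K_p/p)$, so $|r_p(t)|\le1$. If $p\mid q$ and $p\in\cP_i$, then $|\pi_p-1|\le2^{-i/2}$, so
\[
|r_p(t)|\le1+O\big(2^{-i/2}\min(1,2^{-i}|t|)\big).
\]
Hence the numbers $M_i=\prod_{p\in\cP_i}\max(1,|r_p(t)|)$ satisfy
\begin{equation}\label{e:M}
\log\prod_iM_i\ll\sum_{i\ge0}\min\big(2^{i/2},2^{-i/2}|t|\big)\ll|t|^{1/2}.
\end{equation}
Also,
\[
\sum_{p<z}|r_p(t)-1|\ll|t|\Big(\sum_{p\mid q}\frac1{y_p}+\sum_i2^{-i/2}\sum_{p\in\cP_i}\frac1p\Big)\ll|t| .
\]
By telescoping, we conclude that
\begin{equation}\label{e:R}
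\prod_{p<z}r_p(t)=1+O\big(|t|\exp(C|t|^{1/2})\big).
\end{equation}

\emph{The sieve errors.} Let $\Phi$ be any function on the non-negative integers. Splitting according to the set $Y$ of $p\in\cP_i$ with $n\in\Omega_p$, we get the exact formula
\[
\E\Big(\Phi(X_i)\prod_{p\in\cP_i}f_p\Big)=\sum_{Y\subset\cP_i}\Phi(|Y|)\prod_{p\in Y}B_p\prod_{p\in\cP_i\setminus Y}A_p(t).
\]
Take $\Phi(X_i)$ to be $U_i-1_{X_i=0}$ or $V_i$. In both cases $|\Phi(x)|\le\binom x{b_i+1}\le2^{-b_i}3^x$. By \eqref{e:BA}, the last display is then at most
\[
2^{-b_i}\exp\big(O(2^{i/2})\big)M_i\prod_{p\in\cP_i}A_p(0)\le\varepsilon_iM_i\prod_{p\in\cP_i}A_p(0),\qquad\varepsilon_i=2^{-s2^{i/2}},
\]
in modulus, provided $s\ge s_0(k)$. On the other hand, $\Phi(X_i)=1_{X_i=0}$ gives $\prod_{p\in\cP_i}A_p(t)$.

The blocks $\cP_i$ are independent by the Chinese remainder theorem, and $\sum\varepsilon_i\ll2^{-s}$. Multiplying over the blocks and using \eqref{e:M} and \eqref{e:R}, we obtain
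\[
\E_L(h_t\rho^\pm e_{a/q})=w(a/q)\Big(1+O\big((|t|+2^{-s})\exp(C|t|^{1/2})\big)\Big).
\]
Finally, replace $t$ by $t/s$ and integrate against $g$, as in \eqref{e:h}. Since $\int g=1$ and $g(t)\ll\exp(-|t|^{2/3})$, this gives (iii).
\end{proof}

It remains to pass from a minorant to a bound for $\gamma$. We use the well-known dual description of $\gamma$ (\cite{Ruzsa}, \cite[Chapter 2]{Mont}). For a symmetric probability measure $\mu$ on $\mathbb R/\mathbb Z$, write $\widehat\mu(n)=\int\cos(2\pi n\theta)\,d\mu(\theta)$.

\begin{lemma}\label{l:dual}
The number $\gamma(N)$ is the largest value of $\mu(\{0\})$ over symmetric probability measures with $\widehat\mu=0$ on $\cS_N$.
\end{lemma}

\begin{proof}
Integrating $T$ against $\mu$ gives $\mu(\{0\})\le\gamma=\gamma(N)$. Conversely, suppose that no measure $\gamma\delta_0+(1-\gamma)\mu'$, with $\mu'$ a symmetric probability measure, has vanishing transform on $\cS_N$. These transforms form a compact convex set. So there is a cosine polynomial $U$ with spectrum in $\cS_N$ such that $\gamma U(0)+(1-\gamma)\min U>0$. Then $T=(U-\min U)/(U(0)-\min U)$ has $a_0<\gamma$, a contradiction.
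\end{proof}

\begin{proposition}\label{p:crit}
Let $0<c\le\tau/2$, and let $\Psi$ be a real function with the following properties.

(i) $\Psi(n)\le0$ whenever $N^{1-\tau}<n\le N$ and $n\notin\cS$.

(ii) For each $\theta$ there are $\beta$ and $\fS$ such that \eqref{e:arcs} holds uniformly, $|\fS|\le N^{o(1)}$, and either $|\arg\fS|\le\pi/4$ or $|\fS|\le N^{-c}$.

(iii) For $\theta=0$ we can take $\beta=0$ and $\operatorname{Re}\fS\ge N^{-o(1)}$.

Then $\gamma(N)\le N^{-c/2+o(1)}$.
\end{proposition}

\begin{proof}
We use a discrete form of the weight $x^{-1/2}e^{-x}$ of \cite{Green}; compare also the sector argument in \cite{FL1}. Put $r=1-(\log N)^2/N$ and $\omega_n=\binom{2n}n4^{-n}r^n$. The sequence $\omega_n$ decreases, $\omega_n\le n^{-1/2}$, and
\[
\sum_{n\ge0}\omega_ne(n\beta)=(1-re(\beta))^{-1/2}.
\]
This number has argument in $(-\pi/4,\pi/4)$ and modulus at most $N^{1/2}$. Partial summation in \eqref{e:arcs}, followed by completion of the series, gives
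\[
W(\theta):=\sum_{N^{1-\tau}<n\le N}\omega_n\Psi(n)\cos(2\pi n\theta)=\operatorname{Re}\frac{\fS}{(1-re(\beta))^{1/2}}+O\big(N^{(1-\tau)/2+o(1)}\big).
\]
Thus $W\ge-N^{1/2-c+o(1)}$ everywhere, and $W(0)\ge N^{1/2-o(1)}$.

Let $\mu$ be extremal in Lemma \ref{l:dual}. The measure $\mu*\mu$ has mass at least $\gamma(N)^2$ at $0$. Its transform $\widehat\mu^{\,2}$ vanishes on $\cS_N$ and is non-negative elsewhere. By (i),
\[
0\ge\int W\,d(\mu*\mu)\ge\gamma(N)^2N^{1/2-o(1)}-N^{1/2-c+o(1)}.\qedhere
\]
\end{proof}

In the next two sections we take $z=N^\kappa$, where $0<\kappa\le\tau/(36s)$ is fixed. The moduli in $u^\pm$ are then at most $N^{\tau/4}$. We write $\Pi=P/\varphi(P)$.

Suppose that $f$ has a period $Q$ with no prime factor below $z$. Let $\Sigma_L(f)$ be its average over the classes $n$ modulo $Q$ with $(L(n),Q)=1$. For $q<z$ and $L(n)=jn\pm1$ with $j\in\cJ$, the Chinese remainder theorem and Theorem \ref{t:fund} give
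\begin{equation}\label{e:split}
\begin{aligned}
\langle u^\pm fe_{a/q}\rangle_L&=\Pi\,w(a/q)\,\Sigma_L(f)\,(1+O_k(1/s)),\\
\E(u^\pm fe_{a/q})&=w(a/q)\,(\E f)\,(1+O_k(1/s)).
\end{aligned}
\end{equation}

\section{Proof of Theorem \ref{t:chen}}

We treat the case in which $n+1$ is prime. For the other case, interchange the two forms throughout. Take $\cJ=\{1\}$. We will choose $\eta$ small, then $s$ large, and then $\kappa=\tau/(36s)$. Put
\[
z_1=N^{1/8},\qquad z_2=N^{1/5},\qquad y=N^{1/3-\eta},\qquad D=N^{1/2-\eta}.
\]

We recall the linear sieve \cite[Chapters 11 and 12]{FI}. Consider $d=p_1\cdots p_r$ with $z'>p_1>\dots>p_r\ge z$. Put $\lambda_d^+=(-1)^r$ if $p_1\cdots p_{i-1}p_i^3<D'$ for all odd $i\le r$. Put $\lambda_d^-=(-1)^r$ if this holds for all even $i\le r$. For all other $d$ the weights are $0$. The functions
\[
v^\pm(m;D',z')=\sum_{d\mid m}\lambda_d^\pm
\]
are upper and lower bounds for the indicator that $m$ has no prime factor in $[z,z')$. Put $t=\log D'/\log z'$ and
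\[
V(z')=\prod_{z\le p<z'}\Big(1-\frac1{p-1}\Big)\sim\frac{\log z}{\log z'} .
\]
Then, for $t\ge2$ and $t\ge1$ respectively,
\[
f(t)-o(1)\le\frac1{V(z')}\sum_d\frac{\lambda^-_d}{\varphi(d)}\le1,\qquad1\le\frac1{V(z')}\sum_d\frac{\lambda^+_d}{\varphi(d)}\le F(t)+o(1).
\]
Here $F$ is decreasing, $F(t)=2e^{C_0}/t$ on $[1,3]$, $f(t)=2e^{C_0}\log(t-1)/t$ on $[2,4]$, and $C_0$ is Euler's constant.

We use the four weights
\[
v^\pm=v^\pm(\,\cdot\,;D,z_1),\qquad v_1(m)=\sum_{\substack{p\mid m\\ z_1\le p<y}}v^+(m;D/p,z_1),\qquad v_2=v^+(\,\cdot\,;D,z_2).
\]
Their coefficients are bounded by $1$. We check that their moduli are factorable. Each modulus is $p_0p_1\cdots p_r$, where $p_0=1$ or $p_0<y$ is prime, and
\[
p_0p_1\cdots p_{i-1}p_i^2\le D\qquad(1\le i\le r).
\]
Put $R=KN^{-\eta}\ge y$ and $S=N^{1/2}/K\ge1$, so that $RS=D$. Start from the factorization $p_0\cdot1$. If $p_0\cdots p_{i-1}=d_1d_2$ with $d_1\le R$ and $d_2\le S$, then $(d_1p_i)(d_2p_i)\le RS$. So $p_i$ can be attached to one of the two factors, and induction gives \eqref{e:fact}.

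Next we set up Chen's switching \cite{Chen}. For $l=p_1p_2$ with $z_1\le p_1<p_2$, $p_2\ge y$ and $p_1p_2^2\le N$, put
\[
\alpha(l)=\Big(1-\frac12\,1_{p_1<y}\Big)\frac{\log(N+1)}{\log(N^{1-\eta}/l)} .
\]
Put $\alpha(l)=0$ otherwise, and let $G=\alpha*\vartheta$. This is case (ii) of Section 2. By Mertens' theorem, $\sigma=I/2+O(\eta)$, where
\[
I=\int_{1/8}^{1/3}\int_{1/3}^{(1-t_1)/2}\frac{dt_2\,dt_1}{t_1t_2(1-t_1-t_2)}=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt<0.37
\]
(see \cite[Chapter 10]{Nat}). Our minorant is
\begin{align*}
\Psi(n)={}&\vartheta(n+1)\Big(u^+(n)\big(v^--\tfrac12v_1\big)(n-1)-(u^+-u^-)(n)\,v^+(n-1)\Big)\\
&-u^+(n)\,G(n-1)\,v_2(n+1),
\end{align*}
except that we put $\Psi(n)=0$ if $p^2\mid n-1$ for some $p\ge z_1$. This affects $O(N^{7/8})$ integers $n\le N$, so it changes the exponential sums by $O(N^{1-\tau})$. We verify the hypotheses of Proposition \ref{p:crit}.

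\emph{The sign of $\Psi$.} Let $N^{1-\tau}<n\le N$. Let $\chi$ be the indicator that $n-1$ has no prime factor in $[z,z_1)$, and let $\nu$ be the number of primes in $[z_1,y)$ dividing $n-1$. As in the vector sieve of Br\"udern and Fouvry \cite{BF},
\[
u\chi=u^+\chi-(u^+-u)\chi\ge u^+v^--(u^+-u^-)v^+ .
\]
Also $v_1(n-1)\ge\chi\nu$ and $v_2\ge0$. If $\Psi(n)>0$, it follows that
\begin{equation}\label{e:chen}
u(n)\Big(\vartheta(n+1)\,\chi\,(1-\nu/2)-G(n-1)v_2(n+1)\Big)>0 .
\end{equation}
Then $n+1$ is prime, so $v_2(n+1)=1$. Further, $n-1$ is square-free with no prime factor below $z_1$, and $\nu\le1$.

Suppose that $n-1$ has at least three prime factors. Since $z_1y^3>N$, we have $n-1=p_1p_2p_3$ with $p_1<p_2<p_3$ and $p_2\ge y$. As $n-1\ge N^{1-\eta}$,
\[
G(n-1)\ge\alpha(p_1p_2)\log p_3\ge(1-\nu/2)\log(N+1),
\]
contradicting \eqref{e:chen}. So $n\in\cS$, and hypothesis (i) holds.

\emph{The main term.} Corollary \ref{c:arcs} applies to each term of $\Psi$. We take $L(n)=n+1$ and $b=2$ in the first line, and $L(n)=n-1$ and $b=-2$ in the second. This gives \eqref{e:arcs}, with $\fS=0$ outside $\fM$. The products of $u^\pm$ with the four weights are tame. So on $\fM$, Lemma \ref{l:tame} gives $|\fS|\le N^{o(1)}$, and $|\fS|\le N^{-\kappa/5}$ if $q\ge z$.

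Let $q<z$. Write $\Sigma^\pm,\Sigma_1,\Sigma_2$ for the sums $\sum\lambda_d/\varphi(d)$ belonging to $v^\pm,v_1,v_2$. These are the averages $\Sigma_L$ in \eqref{e:split}. With $V=V(z_1)$, all of them are $O(V)$ with an absolute constant, and
\begin{align*}
\Sigma^-/V&\ge f(4)-O(\eta)=\tfrac12e^{C_0}\log3-O(\eta),\\
\Sigma_1/V&\le\int_{1/8}^{1/3}F(4-8t)\frac{dt}t+O(\eta)=\tfrac12e^{C_0}\log6+O(\eta),\\
\Sigma_2/V&\le\tfrac58F(5/2)+O(\eta)=\tfrac12e^{C_0}+O(\eta).
\end{align*}
By \eqref{e:split},
\[
\fS=\Pi\,V\,w(a/q)\big(\Delta+O(1/s)\big),
\]
where the real number $\Delta=(\Sigma^--\frac12\Sigma_1-\sigma\Sigma_2)/V$ satisfies
\[
\Delta\ge\tfrac14e^{C_0}\big(\log\tfrac32-I\big)-O(\eta).
\]
Since $\log\frac32>0.4$, we can fix $\eta$ so that $\Delta\ge1/100$. We then fix $s$ so that the term $O(1/s)$ has modulus at most $1/200$. Now either $\fS=0$ or $|\arg\fS|\le\pi/4$. For $\theta=0$ we have $\operatorname{Re}\fS\gg1$, because $w(0)\ge1$ and $V\sim8\kappa$.

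Proposition \ref{p:crit} gives $\gamma(N)\le N^{-\kappa/10+o(1)}$, which proves the theorem. \qed

\section{Proof of Theorem \ref{t:tuples}}

Take $\eta=1/100$, so that $\tau$ is an absolute constant, and put $R=N^{\tau/8}$. For a real function $F$ supported on the simplex $\{t_j\ge0,\ \sum t_j\le1\}$ in $\mathbb R^k$, put
\[
I=\int F^2,\qquad J_j=\int\Big(\int F\,dt_j\Big)^2\prod_{j'\ne j}dt_{j'} .
\]
We index the coordinates by $\cJ$. Maynard \cite[Proposition 4.3]{May} proved that the supremum of $\sum_jJ_j/I$ exceeds $\log k-2\log\log k-2$ for large $k$. So we can fix $k\le e^{O(\ell)}$ and $F$ with
\begin{equation}\label{e:may}
\Delta:=\sum_{j}J_j-\frac{8(\ell-1)}\tau\,I>0 .
\end{equation}
By approximation in $L^2$, we may take $F$ smooth and supported in the interior of the simplex. Choose a smooth, compactly supported $f$ on $\mathbb R^k$ such that $f(\mathbf t)=\int_{\mathbf t'\ge\mathbf t}F(\mathbf t')\,d\mathbf t'$ for $\mathbf t\in[0,\infty)^k$. Define
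\[
v(n)=\Bigg(\sum_{\substack{d_j\mid jn+1,\ (d_j,P)=1\\ d_j\text{ square-free}\ (j\in\cJ)}}f\bigg(\Big(\frac{\log d_j}{\log R}\Big)_{j}\bigg)\prod_j(-1)^{\omega(d_j)}\Bigg)^2 .
\]
A prime $p\ge z$ divides at most one of the numbers $jn+1$. So $v$ is tame with $B=3k$, and its moduli are at most $R^2=N^{\tau/4}$. The functions $u^\pm v$ are therefore tame and short.

\begin{lemma}\label{l:may}
Let $\varepsilon>0$. If $\kappa$ is sufficiently small and $N$ is large, then
\[
\Big|\Big(\frac{\log R}\Pi\Big)^k\E v-I\Big|\le\varepsilon,\qquad\Big|\Big(\frac{\log R}\Pi\Big)^{k-1}\Sigma_{jn+1}(v)-J_j\Big|\le\varepsilon\quad(j\in\cJ).
\]
\end{lemma}

\begin{proof}
We follow \cite[Section 4]{Poly}, checking that $z$ may be as large as $N^\kappa$. Write
\[
f(\mathbf t)=\int g(\mathbf x)\exp\Big(-\sum_j(1+ix_j)t_j\Big)d\mathbf x,
\]
with $g$ a Schwartz function. Put $\xi_j=(1+ix_j)/\log R$, and define $\xi_j'$ likewise from $\mathbf x'$. Expanding the square gives
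\[
\E v=\iint g(\mathbf x)g(\mathbf x')\prod_{p\ge z}\Big(1-\frac1p\sum_j\big(p^{-\xi_j}+p^{-\xi_j'}-p^{-\xi_j-\xi_j'}\big)\Big)d\mathbf x\,d\mathbf x' .
\]
The product equals
\[
(1+O(1/z))\prod_j\frac{Z(\xi_j+\xi_j')}{Z(\xi_j)Z(\xi_j')},\qquad Z(\xi)=\zeta(1+\xi)\prod_{p<z}(1-p^{-1-\xi}).
\]

Let $\xi=(a+ix)/\log R$ with $a\in\{1,2\}$. For fixed $x$, we have $Z(\xi)\sim1/(\xi\Pi)$ as $z\to\infty$ and $\log z/\log R\to0$. This is because $\sum_{p<z}|p^{-\xi}-1|/p\ll|\xi|\log z$. For all $x$, splitting the primes at $R^{1/(2+|x|)}$ gives
\[
\Big|\log\frac{Z(\xi)}{Z(1/\log R)}\Big|\le\sum_p\frac{|p^{-\xi}-p^{-1/\log R}|}p+O(1)\le2\log(2+|x|)+O(1).
\]
So dominated convergence applies, and $(\log R/\Pi)^k\E v$ tends to
\[
\iint g(\mathbf x)g(\mathbf x')\prod_j\frac{(1+ix_j)(1+ix_j')}{2+ix_j+ix_j'}\,d\mathbf x\,d\mathbf x'=\int_{[0,\infty)^k}\Big(\Big(\prod_j\partial_j\Big)f\Big)^2=I .
\]

In $\Sigma_{jn+1}(v)$ only the terms with $d_j=1$ survive, and $1/p$ is replaced by $1/(p-1)$. The same computation in $k-1$ variables, applied to $f|_{t_j=0}$, gives the limit $J_j$.
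\end{proof}

We now take
\[
\Psi(n)=v(n)\Big(u^-(n)\sum_{j\in\cJ}\vartheta(jn+1)-u^+(n)(\ell-1)\log(N\max\cJ+1)\Big).
\]
Replacing both $u^-$ and $u^+$ by $u\ge0$ can only increase $\Psi$. So for $n\le N$ we have $\Psi(n)\le0$ unless at least $\ell$ of the numbers $jn+1$ are prime.

Corollary \ref{c:arcs}, with $H=\vartheta$ and the short functions $u^\pm v$, gives \eqref{e:arcs}. As before, $\fS=0$ outside $\fM$. On $\fM$, Lemma \ref{l:tame} gives $|\fS|\le N^{o(1)}$, and $|\fS|\le N^{-\kappa/5}$ if $q\ge z$. For $q<z$, \eqref{e:split} and Lemma \ref{l:may} give
\[
\fS=\frac{\Pi^k\,w(a/q)}{(\log R)^{k-1}}\big(\Delta+O_\ell(\varepsilon+1/s)\big),
\]
with $\Delta$ as in \eqref{e:may}. Choose $\varepsilon$ and $s$ so that the error has modulus at most $\Delta/2$. Then choose $\kappa\le\tau/(36s)$ small enough for Lemma \ref{l:may}. These choices depend only on $\ell$, since $\cJ$ affects only how large $N$ must be. Proposition \ref{p:crit} gives $\gamma(N)\le N^{-\kappa/10+o(1)}$. \qed

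\section{Application: intersective and Heilbronn properties}

\begin{corollary}
There are absolute $c,C>0$ such that every $A\subset\{1,\dots,N\}$ with $|A|\ge CN^{1-c}$ has two elements differing by $p-1$, where $p$ is prime and $p-2$ has at most two prime factors.

With $c$ and $C$ depending on $\ell$, and $k$ as in Theorem \ref{t:tuples}, the set $A-A$ also contains a progression $n,2n,\dots,kn$ with $n\ge1$, at least $\ell$ of whose terms are of the form $p-1$.
\end{corollary}

\begin{proof}
Let $\mu$ give mass $|\sum_{a\in A}e(ar/2N)|^2/(2N|A|)$ to the point $r/2N$, for each $r$ modulo $2N$. This is a symmetric probability measure with $\mu(\{0\})=|A|/2N$. For $1\le n\le N$, we have $\widehat\mu(n)\ne0$ only if $n\in A-A$. The first claim follows from Lemma \ref{l:dual} and Theorem \ref{t:chen}.

For the second, $\prod_{j\le k}\widehat\mu(jn)$ is the transform of a measure with mass at least $(|A|/2N)^k$ at $0$. Apply Theorem \ref{t:tuples} with $\cJ=\{1,\dots,k\}$ and with $N/k$ in place of $N$.
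\end{proof}

\begin{corollary}
Let $\cS$ and $c$ be as in Theorem \ref{t:chen} or Theorem \ref{t:tuples}. For large $N$ and all real $\theta_1,\dots,\theta_r$, there is $n\in\cS_N$ with $\max_i\|n\theta_i\|\ll N^{-c/r}$. The implied constant does not depend on $r$ or on the $\theta_i$.
\end{corollary}

\begin{proof}
For $0<\varepsilon\le1/2$, the function $\prod_i\max(0,1-\|n\theta_i\|/\varepsilon)$ is the transform of a symmetric probability measure with mass at least $\varepsilon^r$ at $0$. By Lemma \ref{l:dual}, it cannot vanish on $\cS_N$ if $\varepsilon^r>\gamma(N)$.
\end{proof}

\begin{corollary}
Let $k$ be as in Theorem \ref{t:tuples}, and let $X\ge k$. For a proportion at least $\binom k\ell^{-1}$ of the tuples $1\le j_1<\dots<j_\ell\le X$, the set
\[
\{n:\ j_1n+1,\dots,j_\ell n+1\text{ are all prime}\}
\]
is a van der Corput set.
\end{corollary}

\begin{proof}
Convolving the measures in Lemma \ref{l:dual} shows that the function $\gamma$ of a finite union is at least the product of the functions $\gamma$ of its parts. These functions are non-increasing. By Theorem \ref{t:tuples}, every set of $k$ positive integers therefore contains an $\ell$-tuple with the stated property. The claim follows by averaging over the $k$-element subsets of $[1,X]$.
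\end{proof}

\end{document}
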